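# Spanning spheres need more than Dirac's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum supported codegree $\delta^*(H)$ of a $k$-graph $H$ is the least degree of a $(k-1)$-set that lies in an edge. Georgakopoulos, Haslegrave, Montgomery and Narayanan conjectured that every tightly connected $n$-vertex $k$-graph with $\delta^*(H)\ge n/2$ contains a spanning $(k-1)$-sphere. We disprove this for every $k\ge5$: even $n/2+n^{a_k}$ does not suffice, where $a_k>0$ and $a_k\to1$ as $k\to\infty$. We also show by a transversal absorption argument that $n/2+n^{1-1/(k2^k)}$ suffices for $k\ge4$ and large $n$. This sharpens the bound $n/2+o(n)$ of Illingworth, Lang, Müyesser, Parczyk and Sgueglia. Thus the threshold is $n/2+n^{1-2^{-\Theta(k)}}$.

## 1. Introduction

### 1.1. Dirac-type problems

Dirac [5] proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. For $k$-uniform hypergraphs ($k$-graphs), Rödl, Ruciński and Szemerédi [16] showed that a tight Hamilton cycle exists once every $(k-1)$-set lies in $n/2+o(n)$ edges.

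A weaker condition ignores the sets of degree zero. A set of vertices is *supported* in $H$ if some edge contains it. The *minimum supported codegree* $\delta^*(H)$ is the least number of edges containing a supported $(k-1)$-set. Exact bounds on $\delta^*$ for Hamilton cycles were obtained by Letzter and Ranganathan [12].

### 1.2. A topological setting

A *sphere* in a $k$-graph $H$ is a set of edges, called its *facets*, whose downward closure is homeomorphic to $\mathbb S^{k-1}$. It is *spanning* if it covers $V(H)$. For $k=2$, a spanning sphere is a Hamilton cycle.

Gowers and, independently, Conlon asked which degree conditions force a spanning sphere in a 3-graph. Georgakopoulos, Haslegrave, Montgomery and Narayanan [8] proved that minimum codegree $n/3+o(n)$ does. See [2] for vertex degrees and [4] for a related question on ordinary codegrees.

A $k$-graph is *tightly connected* if it has no isolated vertices and any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. Every sphere is tightly connected. The following extension of Dirac's theorem was proposed in [8]; see also [9] and [12, Conjecture 15.1].

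**Conjecture 1.1** ([8]). *Every tightly connected $k$-graph $H$ on $n>k\ge2$ vertices with $\delta^*(H)\ge n/2$ contains a spanning sphere.*

The known obstruction [8, 9] consists of two cliques sharing $k-1$ vertices, and has $\delta^*=\lfloor (n-k+1)/2\rfloor$. Illingworth, Lang, Müyesser, Parczyk and Sgueglia proved the conjecture asymptotically and left the exact statement open.

**Theorem 1.2** ([9]). *For $k\ge2$, $\varepsilon>0$ and sufficiently large $n$, every tightly connected $n$-vertex $k$-graph $H$ with $\delta^*(H)\ge(1/2+\varepsilon)n$ contains a spanning sphere.*

Our first result shows that Conjecture 1.1 fails by a power of $n$.

**Theorem 1.3.** *Let $k\ge5$ and $s=\lceil k/2\rceil-1$. There is $c=c(k)>0$ such that, for every sufficiently large $n$, some tightly connected $n$-vertex $k$-graph $H$ with*
$$\delta^*(H)\ge \frac n2+n^{1-s2^{1-s}+c}$$
*contains no spanning sphere.*

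The exponent is positive for every $k\ge5$. It exceeds $1/4$ for $k\ge7$ and $1/2$ for $k\ge9$. Our second result gives a power saving in Theorem 1.2.

**Theorem 1.4.** *For $k\ge4$ and sufficiently large $n$, every $n$-vertex $k$-graph $H$ without isolated vertices and with*
$$\delta^*(H)\ge \frac n2+n^{1-1/(k2^k)}$$
*contains a spanning sphere.*

Hence, for $k\ge5$ and $n$ large in terms of $k$, the threshold is $n/2+n^{1-2^{-\Theta(k)}}$. We do not decide the cases $k=3,4$ of Conjecture 1.1.

The proof of Theorem 1.4 adapts the method of Cheng, Han, Wang, Wang and Yang [3] for transversal Hamilton cycles in hypergraph systems. They attach colors to absorbers, and they find long transversal paths by making the colors an extra vertex class of an auxiliary hypergraph. Here the colors are the vertices waiting to be covered, and the system comes from their links. The proof of Theorem 1.3 combines a random construction with the hard Lefschetz theorem for simplicial spheres.

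## 2. Notation and Proof Strategy

### 2.1. Notation

An *ordered edge* is a $k$-tuple whose entries form an edge. We identify it with that edge when the order is irrelevant. A *neighbor* of a $(k-1)$-set is a vertex that completes it to an edge. Constants implicit in $O(\cdot)$ may depend on all fixed parameters.

All spheres built in the proof of Theorem 1.4 are piecewise linear. We use the standard facts that joins and stellar subdivisions of such spheres are again such spheres. As in [8, 9], we also *glue* spheres. If $V(\Sigma)\cap V(\Sigma')$ is a facet $e$ of both, then $(\Sigma\cup\Sigma')\setminus\{e\}$ is a sphere on $V(\Sigma)\cup V(\Sigma')$.

Disjoint ordered edges $e,f$ are *opposite* if all $2^k$ tuples in $\prod_{i}\{e_i,f_i\}$ are edges. These edges form an octahedral sphere $\mathrm{Oct}(e,f)$.

We need three standard tools. The first follows by applying Jensen's inequality in each coordinate.

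**Proposition 2.1.** *Let $F\subseteq X_1\times\dots\times X_r$ have density at least $\eta$. Choose $t_i$ elements of each $X_i$ independently and uniformly. With probability at least $\eta^{t_1\cdots t_r}$, every tuple formed from the chosen elements belongs to $F$.*

**Proposition 2.2** (Erdős [6]). *For $r\ge2$ there is $C$ such that every $r$-partite $r$-graph with at most $N$ vertices and at least $CN^{r-2^{1-r}}$ edges contains a complete $r$-partite subgraph with two vertices in each part.*

The third is a direct application of the bounded differences inequality [13].

**Proposition 2.3.** *Let $|V|=n$, and let $F\subseteq V^r$ consist of tuples with distinct entries. If $W$ contains each vertex independently with probability $\alpha$, then*
$$\Pr\Big[\big||F\cap W^r|-\alpha^r|F|\big|\ge n^{r-1/3}\Big]\le 2\exp(-2n^{1/3}/r^2).$$

### 2.2. Proof strategy

From here to the end of Section 4, let $k\ge4$, put $\beta=1/(k2^k)$, and let $H$ be as in Theorem 1.4, with vertex set $V$.

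Set $\varepsilon=2^{-k-2}$ and $\rho=\varepsilon^{2^k}/2$. An ordered edge is *good* if at least $\rho n^k$ ordered edges are opposite to it. A *piece* is a sphere with two specified disjoint good facets, called its *ends*.

**Definition 2.4.** For $u\in V$, let $F_u$ be the set of good ordered edges $(x_1,\dots,x_k)$ that avoid $u$ and for which $(u,x_2,\dots,x_k)$ is also an edge. A set $X$ is *$\eta$-rich for* $U$ if $X\cap U=\emptyset$ and $|F_u\cap X^k|\ge\eta n^k$ for all $u\in U$.

We regard $\{F_u\}_{u\in V}$ as a hypergraph system in which $F_u$ has color $u$. Deleting at most $\lambda n/k$ vertices from an $\eta$-rich set leaves an $(\eta-\lambda)$-rich set.

**Fact 2.5.** *For every $u\in V$ we have $|F_u|\ge2^{-k-1}n^k$.*

*Proof.* Suppose that more than $\varepsilon n^k$ ordered edges are not good. By Proposition 2.1, there are at least $2\rho n^{2k}-O(n^{2k-1})$ opposite pairs $(e,f)$ with $e$ not good. By definition there are at most $\rho n^{2k}$ such pairs, a contradiction.

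Take an edge $(u,y_2,\dots,y_k)$. Replace $y_2,\dots,y_k$ in turn by $x_2,\dots,x_k$, and then $u$ by $x_1$, keeping an edge at each step. Every step has at least $n/2$ choices, so we get at least $2^{-k}n^k$ tuples $(x_1,\dots,x_k)$. At most $n^{k-1}$ have $x_1=u$, and at most $\varepsilon n^k$ are not good. The others belong to $F_u$. ∎

We shall cover the vertices by only $O(\log n)$ pieces and then join the pieces. The excess of $\delta^*(H)$ over $n/2$ is used only for joining, which is why it can be so small. In the next three lemmas, $n$ and $N$ are sufficiently large in terms of the constants.

**Lemma 2.6 (Absorbing Lemma).** *Let $\eta>0$, let $X$ be $2\eta$-rich for $U$, and suppose $|U|\le\eta n/(3k^2)$. Then there are a set $Y\subseteq X$ and edges $e^1,f^1,\dots,e^m,f^m$ in $Y$, with $m=O(\log n)$, such that the following holds. For every $U'\subseteq U$, the set $Y\cup U'$ can be partitioned into $m$ pieces, the $i$th of which has ends $e^i,f^i$.*

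**Lemma 2.7 (Connecting Lemma).** *Let $\xi>0$, and let $G$ be an $N$-vertex $k$-graph with $\delta^*(G)\ge N/2+\xi N^{1-\beta}$. Let $E$ and $F$ each be a set of at least $\xi N^k$ ordered edges of $G$. Then $G$ contains a sphere on at most $2k^2$ vertices with two disjoint facets, one in $E$ and one in $F$.*

**Lemma 2.8 (Sphere Cover Lemma).** *Let $\eta>0$, and let $X$ be $3\eta$-rich for $U$. Then $H[U\cup X]$ contains $O(\log n)$ vertex-disjoint pieces that cover $U$.*

Note that Lemma 2.8 places no restriction on $|U|$.

*Proof of Theorem 1.4.* Choose $\alpha>0$ sufficiently small in terms of $k$. Independently put each vertex into $W$ with probability $\alpha$, into $X$ with probability $\alpha$, and into neither set otherwise. By Proposition 2.3, Fact 2.5 and a union bound, we can fix disjoint sets $W,X$ such that:

- **(R1)** $|W|$ and $|X|$ differ from $\alpha n$ by at most $n^{2/3}$;
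- **(R2)** every supported $(k-1)$-set has at least $\alpha n/2+\alpha n^{1-\beta}-n^{2/3}$ neighbors in $W$;
- **(R3)** every good ordered edge has at least $\rho\alpha^kn^k/2$ opposite edges in $W^k$;
- **(R4)** $|F_u\cap X^k|\ge2^{-k-2}\alpha^kn^k$ for every $u\in V$.

**Step 1.** Since $|W\cup X|\le3\alpha n$, Fact 2.5 shows that $V\setminus(W\cup X)$ is $2^{-k-2}$-rich for $W\cup X$. Lemma 2.6 gives a set $Y$ outside $W\cup X$ that can absorb any subset of $W\cup X$, together with $O(\log n)$ pairs of ends.

**Step 2.** Let $U=V\setminus(Y\cup W\cup X)$. By (R4) and Lemma 2.8, we cover $U$ by $O(\log n)$ disjoint pieces inside $U\cup X$.

**Step 3.** List the pairs of ends from both steps as $(e^1,f^1),\dots,(e^m,f^m)$. All these edges are good, pairwise disjoint and outside $W$. For $i=1,\dots,m-1$, we find a sphere $T_i$ with facets $f^i$ and $e^{i+1}$. Its other vertices will be at most $2k^2$ previously unused vertices of $W$.

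Let $W'$ be the unused part of $W$, and put $N=|W'|=|W|-O(\log n)$. Since $\beta<1/3$, (R1) and (R2) give
$$\delta^*(H[W'])\ge N/2+(\alpha/2)N^{1-\beta}.$$
By (R1) and (R3), each of $f^i$ and $e^{i+1}$ has at least $\rho N^k/3$ opposite edges inside $W'$. Lemma 2.7 gives a sphere in $H[W']$ with disjoint facets $f'$ and $e'$, opposite to $f^i$ and $e^{i+1}$ respectively. Gluing $\mathrm{Oct}(f^i,f')$ and $\mathrm{Oct}(e^{i+1},e')$ to it yields $T_i$.

**Step 4.** Let $U'$ be the set of vertices of $W\cup X$ used in neither Step 2 nor Step 3. By Step 1, we partition $Y\cup U'$ into pieces with the prescribed ends. Write $\Sigma_i$ for the piece with ends $e^i,f^i$. In the sequence
$$\Sigma_1,T_1,\Sigma_2,\dots,T_{m-1},\Sigma_m,$$
consecutive spheres meet in exactly a common facet, and all other pairs are disjoint. Gluing them in order gives a spanning sphere. ∎

## 3. Transversal Absorption Method

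A *shape* is a sequence of integers $(q;p_1,\dots,p_k)$ with $q\ge1$ and all $p_i\ge2$. We write $p=p_1+\dots+p_k$.

**Definition 3.1.** A *block* of this shape consists of pairwise disjoint ordered sets $Q,P_1,\dots,P_k\subseteq V$, of sizes $q,p_1,\dots,p_k$, such that
$$P_1\times\dots\times P_k\subseteq F_u\qquad\text{for every }u\in Q.$$
Its *colors* are the elements of $Q$, and its *body* is $P=\bigcup_iP_i$. The first elements of the sets $P_i$ form its *first end*, and the second elements form its *second end*.

The ends of a block are disjoint good edges. Moreover, $H$ contains the complete $k$-partite $k$-graph with parts $P_1\cup Q,P_2,\dots,P_k$.

A *chain* is a sequence of blocks of one shape in which the second end of each block is the first end of the next. Apart from these shared ends, the blocks must be vertex-disjoint. In particular, no color is repeated. The *body* of a chain is the union of the bodies of its blocks.

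The next lemma is the counterpart of the expanded path lemma of [3], and we follow its proof.

**Lemma 3.2.** *For every shape and every $\eta>0$ there are $c>0$ and $u_0\in\mathbb N$, with $u_0=1$ when $q=1$, such that the following holds for large $n$. If $X$ is $\eta$-rich for $U$ and $|U|\ge u_0$, then there is a chain of at least $c|U|$ blocks with colors in $U$ and body in $X$.*

*Proof.* The auxiliary $(k+1)$-partite hypergraph
$$\{(u,x_1,\dots,x_k):u\in U,\ (x_1,\dots,x_k)\in F_u\cap X^k\}$$
has density at least $\eta$ in $U\times V^k$. Put $\zeta=\eta^{qp_1\cdots p_k}/2$ and apply Proposition 2.1 with multiplicities $q,p_1,\dots,p_k$. The probability of a repeated color or a repeated body vertex is at most $\binom q2/|U|+p^2/n$. This is at most $\zeta$ for a suitable $u_0$ and large $n$. Hence there are at least $\zeta|U|^qn^p$ blocks with colors in $U$ and body in $X$. This family is closed under exchanging the two ends.

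Put $d=\zeta|U|^qn^{p-k}/2$. While some tuple is the first end of at least one but fewer than $d$ remaining blocks, delete all blocks having that tuple as either end. The family stays closed under exchanging ends, so each step deletes fewer than $2d$ blocks. There are at most $n^k$ steps, and therefore some blocks remain.

Take a longest chain of remaining blocks, and let $\ell\ge1$ be its length. The second end of its last block is the first end of at least $d$ remaining blocks. By maximality, each of these either repeats a color of the chain or has a vertex outside its first end that lies in the body of the chain. Thus
$$d\le q^2\ell|U|^{q-1}n^{p-k}+p^2\ell|U|^qn^{p-k-1}\le(p^2+q^2)\ell|U|^{q-1}n^{p-k}.$$
It follows that $\ell\ge\zeta|U|/(2p^2+2q^2)$. ∎

We now iterate, as in the greedy step of the cycle covering method of Erdős, Gyárfás and Pyber [7].

**Lemma 3.3.** *Fix a shape and $\eta>0$, and let $u_0$ be as above. Suppose that $X$ is $2\eta$-rich for $U$ and that $p|U|/q\le\eta n/k$. Then there are $O(\log n)$ vertex-disjoint chains, with colors in $U$ and bodies in $X$, that leave fewer than $u_0$ colors of $U$ unused. Their bodies have at most $\eta n/k$ vertices in total.*

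*Proof.* Any disjoint chains with colors in $U$ have at most $p|U|/q\le\eta n/k$ body vertices. So the unused part of $X$ always remains $\eta$-rich for $U$. While at least $u_0$ colors are unused, Lemma 3.2 gives a new chain that takes at least a $c$-fraction of them. The process ends after $O(\log n)$ rounds. ∎

Blocks with one color serve as absorbers.

**Proposition 3.4.** *Consider a block of shape $(1;2,3,3,2,\dots,2)$ with color $u$, body $P$ and ends $e,f$. Each of $P$ and $P\cup\{u\}$ is the vertex set of a sphere in $H$ with facets $e$ and $f$.*

*Proof.* Write $P_2=\{e_2,f_2,y\}$ and $P_3=\{e_3,f_3,z\}$. Consider two 2-spheres:

- the join of $\{e_1,f_1\}$, viewed as a 0-sphere, with the hexagon $e_2e_3f_2f_3yz$;
- the sphere obtained by gluing, along $uyz$, the octahedron with opposite faces $(e_1,e_2,e_3),(u,y,z)$ to the octahedron with opposite faces $(u,y,z),(f_1,f_2,f_3)$.

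Both contain the triangles $e_1e_2e_3$ and $f_1f_2f_3$. In both, every triangle has one vertex in each of $P_1\cup\{u\}$, $P_2$ and $P_3$. Joining with the 0-spheres $P_4,\dots,P_k$ gives the required spheres. ∎

*Proof of Lemma 2.6.* Apply Lemma 3.3 to the shape in Proposition 3.4. Here $q=1$ and $p=2k+2\le3k$, so we obtain $m=O(\log n)$ disjoint chains using every color of $U$ exactly once. Let $Y$ be the union of their bodies. Let $e^i$ be the first end of the first block of the $i$th chain, and $f^i$ the second end of its last block.

Given $U'\subseteq U$, choose in each block the sphere containing its color if that color lies in $U'$, and the other sphere otherwise. Gluing along each chain gives the required pieces. ∎

## 4. Sphere Cover Lemma

To cover a large set using few vertices of $X$, we need blocks with many more colors than body vertices. This is where we use $k\ge4$.

**Proposition 4.1.** *Let $a\ge2$, and consider a block of shape $(a^2-2;2,2a,a,a,2,\dots,2)$ with colors $Q$, body $P$ and ends $e,f$. Then $P\cup Q$ is the vertex set of a sphere in $H$ with facets $e$ and $f$.*

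*Proof.* Take two disjoint cycles $C,C'$ of length $2a$. Label the vertices of $C$ alternately $2,3$, and those of $C'$ alternately $2,4$. Their join is a 3-sphere. Each of its facets contains exactly one pair $xy$ with $x\in C$ and $y\in C'$ both labeled $2$.

Stellarly subdivide each of these $a^2$ pairs by a new vertex $w_{xy}$ labeled $1$. A facet $\{x,b,y,d\}$ is then replaced by $\{w_{xy},x,b,d\}$ and $\{w_{xy},y,b,d\}$. The result is a 4-partite 3-sphere with parts of sizes $a^2,2a,a,a$. Two disjoint edges of $C$ and two disjoint edges of $C'$ give two disjoint facets of it.

Join this sphere with $k-4$ copies of $\mathbb S^0$. We get a $k$-partite sphere with two disjoint facets, whose parts have the sizes of $P_1\cup Q,P_2,\dots,P_k$. Map its parts bijectively to these sets so that the two facets go to $e$ and $f$. ∎

*Proof of Lemma 2.8.* The shape in Proposition 4.1 has
$$\frac pq=\frac{4a+2k-6}{a^2-2}.$$
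Fix $a$ so large that this is at most $\eta/k$. Lemma 3.3 gives $O(\log n)$ disjoint chains using all but $O(1)$ colors of $U$. By Proposition 4.1 and gluing, each chain yields a piece on its body together with its colors.

Let $U_0$ be the set of unused colors. The unused part of $X$ is $2\eta$-rich for $U_0$. Applying Lemma 2.6 to $U_0$, with $U'=U_0$, completes the cover. ∎

## 5. The Counterexample

### 5.1. Barriers

An $r$-graph is *even* if every $(r-1)$-set has even degree. A *ridge* of a $(k-1)$-sphere is a $(k-1)$-subset of a facet. Spheres in this section need not be piecewise linear.

**Definition 5.1.** A nonempty $(k-1)$-graph $G$ is a *barrier* if no nonempty even subgraph of $G$ is isomorphic to a set of ridges of a simplicial $(k-1)$-sphere.

A single edge is a barrier. In that case the following construction is the two-clique example of [8, 9].

**Proposition 5.2.** *Let $k\ge3$ and let $n$ be large. Suppose there is a barrier $G$ on fewer than $n/2$ vertices with $\delta^*(G)=D$. Then there is a tightly connected $n$-vertex $k$-graph $H$ with no spanning sphere and*
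$$\delta^*(H)\ge\Big\lfloor\frac{n+D-k}{2}\Big\rfloor.$$

*Proof.* Partition an $n$-set into $A$ and $B$, where $|A|=\lceil(n+D+k-2)/2\rceil$ and $V(G)\subsetneq A$. Since $D<n/2$, we have $|B|\ge k$. The edges of $H$ are

- all $k$-subsets of $A$, and
- all $k$-sets $e$ meeting $B$ for which $e\cap A$ is supported in $G$ (the empty set counts as supported).

An edge meeting $B$ shares $k-1$ vertices with an edge that has fewer vertices in $B$. Also, $A$ is a clique and no vertex is isolated. Hence $H$ is tightly connected.

Let $S$ be a supported $(k-1)$-set of $H$. If $S\subseteq A$, it has at least $|A|-k+1$ neighbors. Otherwise put $i=|S\cap B|\ge1$. Then $S\cap A$ lies in a supported $(k-2)$-set $R$ of $G$. The neighbors of $S$ include the $|B|-i$ vertices of $B\setminus S$, the $i-1$ vertices of $R\setminus S$, and all neighbors of $R$ in $G$. Thus
$$\delta^*(H)\ge\min\{|A|-k+1,\ |B|-1+D\}=\Big\lfloor\frac{n+D-k}{2}\Big\rfloor.$$

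Suppose that $\Sigma$ is a spanning sphere, and let $\Sigma_A$ be the set of its facets inside $A$. Every edge through a vertex of $A\setminus V(G)$ lies inside $A$, so $\Sigma_A\ne\emptyset$. Since $\Sigma$ covers $B$, we also have $\Sigma_A\ne\Sigma$.

Each ridge of $\Sigma$ lies in exactly two facets. Let $Z$ be the set of ridges lying in exactly one member of $\Sigma_A$. It is nonempty because $\Sigma$ is tightly connected. It is even because it is the boundary of $\Sigma_A$ modulo 2. Each member of $Z$ is a subset of $A$ contained in a facet that meets $B$, and so it is an edge of $G$. This contradicts the definition of a barrier. ∎

### 5.2. Small links in spheres

The *face ring* $\mathbb F[\Delta]$ of a simplicial complex $\Delta$ has one variable for each vertex. It is the quotient of the polynomial ring by the monomials whose support is not a face. We write $\mathbb F[\Delta]_d$ for its part of degree $d$.

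We use the hard Lefschetz theorem for spheres, due to Adiprasito [1] and, in characteristic two, to Papadakis and Petrotou [15]. See also the proof of Karu and Xiao [11].

**Theorem 5.3** ([1, 11, 15]). *Let $\Sigma$ be a simplicial $(k-1)$-sphere. There are a field $\mathbb F$ and linear forms $\theta_1,\dots,\theta_k,\omega\in\mathbb F[\Sigma]$ with the following property. In $\mathcal A=\mathbb F[\Sigma]/(\theta_1,\dots,\theta_k)$, multiplication by $\omega^{k-2i}$ is an isomorphism $\mathcal A_i\to\mathcal A_{k-i}$ for every $0\le i\le k/2$.*

For the rest of this section let $k\ge5$, and put
$$j=\lfloor k/2\rfloor,\qquad s=k-1-j=\lceil k/2\rceil-1\ge2,\qquad M=4^k(k+1)^s.$$

The next lemma is a crude form of the Grünbaum–Kalai–Sarkaria inequality. That such inequalities follow from a Lefschetz property is known [1, 10]; we include the short deduction.

**Lemma 5.4.** *If $Z$ is a nonempty set of ridges of a simplicial $(k-1)$-sphere $\Sigma$, then some $j$-set lies in at least one and at most $M$ members of $Z$.*

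*Proof.* Apply Theorem 5.3 with $i=k-j-1$. Since $k-2i\ge1$, we get $\mathcal A_{j+1}=\omega\mathcal A_j$. Therefore
$$\mathbb F[\Sigma]_{d+1}=\theta_1\mathbb F[\Sigma]_d+\dots+\theta_k\mathbb F[\Sigma]_d+\omega\,\mathbb F[\Sigma]_d$$
for $d=j$. The same holds for every $d\ge j$, since the ring is generated in degree one.

Let $\Delta$ be the downward closure of $Z$. The identity passes to the quotient $\mathbb F[\Delta]$, so $\dim\mathbb F[\Delta]_{d+1}\le(k+1)\dim\mathbb F[\Delta]_d$ for $d\ge j$.

Let $t$ be the number of $j$-sets supported in $Z$. The support of every nonzero monomial of degree $j$ lies in one of these sets, and each set carries $\binom{2j-1}{j}\le2^k$ such monomials. Hence
$$|Z|\le\dim\mathbb F[\Delta]_{k-1}\le(k+1)^s\dim\mathbb F[\Delta]_j\le(k+1)^s2^kt.$$
The average degree of a supported $j$-set is therefore $\binom{k-1}{j}|Z|/t\le M$. ∎

### 5.3. A random barrier

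By Lemma 5.4, it is enough to exclude even subgraphs of bounded size from the links of $j$-sets. We do this by deletion from a random partite hypergraph. Newman and Pavelka [14] use a related construction for the Turán number of spheres.

**Fact 5.5.** *A nonempty even $r$-partite $r$-graph has at least $2^r$ edges, and each of its non-isolated vertices has degree at least $2^{r-1}$.*

*Proof.* This is clear for $r=1$. For $r\ge2$, the link of a non-isolated vertex is a nonempty even $(r-1)$-partite $(r-1)$-graph, so induction gives the degree bound. By evenness, the first part has at least two non-isolated vertices. This gives the bound on the number of edges. ∎

**Lemma 5.6.** *Put $\sigma=s2^{1-s}$. For every sufficiently large $m$, there is a barrier $G$ on at most $(k-1)m$ vertices with*
$$\delta^*(G)\ge\frac1{4k}\,m^{1-\sigma+1/(2M)}.$$

*Proof.* Note that $1/(2M)<\sigma\le1$. Take $k-1$ parts of size $m$. Select each $(k-1)$-set with one vertex in every part independently with probability $\pi=m^{-\sigma+1/(2M)}$.

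A *bad configuration* is a pair $(J,L)$ in which $J$ is a $j$-set, $L$ is a nonempty even $s$-graph with at most $M$ edges and no isolated vertices, and $J\cup g$ is selected for every $g\in L$.

Such an $L$ is $s$-partite. If it has $v$ vertices and $f$ edges, then Fact 5.5 gives $v2^{s-1}\le sf$, that is, $v\le\sigma f$. The expected number of bad configurations with these parameters is $O(m^{j+v}\pi^f)$. Since $j+s=k-1$ and $s\ge2$,
$$\frac{m^{j+v}\pi^f}{\pi m^{k-1}}=m^{v-s-\sigma(f-1)+(f-1)/(2M)}\le m^{\sigma-s+1/2}\le m^{-1/2}.$$
There are $O(1)$ choices of $(v,f)$. So for some outcome, deleting one edge from each bad configuration leaves at least $\pi m^{k-1}/2$ edges.

Next, while some supported $(k-2)$-set has degree less than $\pi m/(4k)$, delete all edges containing it. At most $km^{k-2}$ sets are ever treated, so at most $\pi m^{k-1}/4$ edges are lost. The remaining graph $G$ is nonempty, has no bad configuration, and satisfies $\delta^*(G)\ge\pi m/(4k)$.

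Suppose that a nonempty even subgraph $Z$ of $G$ is isomorphic to a set of ridges of a $(k-1)$-sphere. Take the $j$-set $J$ given by Lemma 5.4. Its link in $Z$ is a nonempty even $s$-graph with at most $M$ edges. This gives a bad configuration, a contradiction. Hence $G$ is a barrier. ∎

### 5.4. Proof of Theorem 1.3

Apply Lemma 5.6 with $m=\lfloor n/(2k)\rfloor$. The resulting barrier has fewer than $n/2$ vertices, and its minimum supported codegree is $D=\Omega(n^{1-\sigma+1/(2M)})$. Proposition 5.2 gives a tightly connected $n$-vertex $k$-graph $H$ with no spanning sphere and
$$\delta^*(H)\ge\Big\lfloor\frac{n+D-k}{2}\Big\rfloor\ge\frac n2+n^{1-\sigma+1/(3M)}$$
for large $n$. The theorem follows with $c=1/(3M)$. ∎

## 6. Concluding Remarks

Write the threshold as $n/2+n^{1-b}$. For large $n$, our results place $b$ between $2^{-k}/k$ and $O(k2^{-k/2})$. It would be interesting to find the correct exponential rate.

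The cases $k=3,4$ of Conjecture 1.1 remain open. For $k=4$, the six-vertex triangulation of the projective plane is a barrier with $\delta^*=2$. Indeed, its only nonempty even subgraph is the whole triangulation, which does not embed in $\mathbb S^3$. By Proposition 5.2, the condition $\delta^*(H)\ge\lfloor n/2\rfloor-1$ is therefore insufficient when $k=4$. A positive answer to the following question would disprove the conjecture for $k=4$ as well.

**Question 6.1.** *Is there a 3-uniform barrier $G$ with $\delta^*(G)\ge4$?*

## Appendix A. Proof of the Connecting Lemma

We first find many short tight walks from $E$ to $F$, by repeatedly choosing common neighbors as in the connectivity argument of [9]. We then use these walks to obtain a sequence of glued octahedra.

### A.1. Routes

A *route* is a tuple $(u_1,\dots,u_k,v_1,\dots,v_k,w_1,\dots,w_{k-1})$ of distinct vertices such that $(u_1,\dots,u_k)\in E$, $(v_1,\dots,v_k)\in F$, and any $k$ consecutive terms of either sequence
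$$u_1\cdots u_kw_1\cdots w_{k-1},\qquad v_1\cdots v_kw_1\cdots w_{k-1}$$
form an edge of $G$.

There are at least $\xi^2N^{2k}/2$ disjoint pairs in $E\times F$. Any two supported $(k-1)$-sets have at least $2\xi N^{1-\beta}$ common neighbors. Choosing $w_1,\dots,w_{k-1}$ in turn, we find at least
$$\tfrac12\xi^{k+1}N^{3k-1-(k-1)\beta}\tag{1}$$
routes.

Given a route, list the $k$ edges of its first sequence in order, followed by the $k$ edges of its second sequence in reverse order. This gives edges $g_1,\dots,g_{2k}$ with $g_1\in E$, $g_{2k}\in F$ and $|g_i\cap g_{i+1}|=k-1$ for all $i$.

### A.2. Linked edges

Call an edge *1-linked* if some ordering of it lies in $E$. For $2\le i\le2k$, call an edge $g$ *$i$-linked* if the following holds. For every $B\subseteq V(G)\setminus g$ with $|B|\le(2k-i)k$, there is a sphere in $G-B$, on at most $ik$ vertices, whose facets include $g$ and a member of $E$ disjoint from $g$.

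For $1\le i<2k$, let $\mathcal T_i$ be the set of tuples $(z_1,\dots,z_{k-1},x,y)$ of distinct vertices such that

- $\{z_1,\dots,z_{k-1},x\}$ is an $i$-linked edge, and
- $\{z_1,\dots,z_{k-1},y\}$ is an edge that is not $(i+1)$-linked.

**Claim A.1.** *We have $|\mathcal T_i|=O(N^{k+1-2^{-k}})$.*

*Proof.* For every edge $g$ that is not $(i+1)$-linked, fix a set $B(g)$ witnessing this. Thus $B(g)\cap g=\emptyset$ and $|B(g)|\le(2k-i-1)k$. For a tuple in $\mathcal T_i$, write $g=\{z_1,\dots,z_{k-1},y\}$. Discard the $O(N^k)$ tuples with $x\in B(g)$.

Assign each vertex independently and uniformly to one of the classes $V_0,V_1,\dots,V_{k+1}$. Keep a tuple if its $h$th entry lies in $V_h$ for every $h$ and $B(g)\subseteq V_0$. Each tuple is kept with probability at least $(k+2)^{-(2k^2+k+1)}$. By Proposition 2.2, it suffices to show that the kept tuples never contain a product
$$\{z_1,z_1'\}\times\dots\times\{z_{k-1},z_{k-1}'\}\times\{x,x'\}\times\{y,y'\}$$
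of two-element sets.

Suppose that they do. Then $g=(z_1,\dots,z_{k-1},y)$ and $g'=(z_1',\dots,z_{k-1}',x')$ are opposite edges. The edge $g'$ is $i$-linked, and $g$ is not $(i+1)$-linked. The sphere $\mathrm{Oct}(g,g')$ avoids $B(g)$, because $B(g)\subseteq V_0$.

If $i=1$, this sphere already contradicts the choice of $B(g)$. If $i\ge2$, apply the definition of $i$-linked to $g'$ and the set $B(g)\cup g$, which has at most $(2k-i)k$ vertices. Glue the resulting sphere to $\mathrm{Oct}(g,g')$ along $g'$. We obtain a sphere on at most $(i+1)k$ vertices that avoids $B(g)$. Its facets include $g$ and a member of $E$ disjoint from $g$. This again contradicts the choice of $B(g)$. ∎

### A.3. Completing the proof of Lemma 2.7

Consider a route whose last edge $g_{2k}$ is not $2k$-linked. Since $g_1$ is 1-linked, there is an $i$ such that $g_i$ is $i$-linked and $g_{i+1}$ is not $(i+1)$-linked. Hence $k+1$ entries of the route, in positions depending only on $i$, form a member of $\mathcal T_i$. By Claim A.1, the number of such routes is at most
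$$\sum_{i=1}^{2k-1}|\mathcal T_i|\,N^{2k-2}=O\big(N^{3k-1-2^{-k}}\big).$$
Since $(k-1)\beta<2^{-k}$, this is smaller than (1) for large $N$. So some member of $F$ is $2k$-linked. Taking $B=\emptyset$ in the definition gives the required sphere. ∎
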